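\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Qab}{\bQ^{\mathrm{ab}}}
\newcommand{\Zh}{\widehat{\bZ}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

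\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quantization compatibility is equivalent to the genus zero property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carnahan showed that if a group acts q-compatibly on a Fricke Lie algebra, then the graded trace of each element of finite order is a Hauptmodul or has trigonometric type. We turn this implication into an equivalence. A group of homogeneous automorphisms of an infinite dimensional Fricke Lie algebra is q-compatible at some level if and only if it is finite and all of its graded traces are Hauptmoduln. No relation between the Hauptmoduln of different elements is assumed. We prove the corresponding equivalence for non-Fricke Lie algebras. We deduce that, modulo inner automorphisms, q-compatible groups on Fricke Lie algebras have absolutely bounded order, and involve only the primes that divide the order of the Monster.
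\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The proofs of Monstrous Moonshine \cite{B92} and Generalized Monstrous Moonshine \cite{GM4} reach the genus zero property through a $\bZ\times\bZ$-graded Lie algebra $\fg$ with an action of a group $H$. The no-ghost theorem supplies the decisive constraint: for some $N$, the $H$-module $\fg_{m,n}$ depends only on $mn$ and on the classes of $m$ and $n$ modulo $N$. In \cite{C17}, Carnahan isolated this condition and named it level $N$ q-compatibility. He studied it for Fricke Lie algebras, which have the same shape as the Monster Lie algebra $\fm$. His main result \cite[Theorem 5.6]{C17} says that for a q-compatible action and an element $h$ of finite order, the series
\[ f_h(\tau)=\sum_n \Tr(h|\fg_{1,n})q^n \]
is either a Hauptmodul or a Laurent polynomial $aq^{-1}+cq$.

One may ask whether this mechanism accounts for all genus zero behavior on such Lie algebras, or only for a special part of it. We show that it accounts for all of it. We also remove the finite order hypothesis and the degenerate alternative. Throughout, Hauptmoduln are taken with respect to congruence groups.

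\begin{mainthm}
Let $H$ be any group of homogeneous automorphisms of an infinite dimensional Fricke Lie algebra. The following are equivalent.
\begin{enumerate}
\item The action of $H$ is level $N$ q-compatible for some $N$.
\item $H$ is finite, and $f_h$ is a Hauptmodul for every $h\in H$.
\end{enumerate}
\end{mainthm}

The full statement, Theorem \ref{thm:main}, also covers non-Fricke Lie algebras, which have norm zero simple roots in place of a real one. There $f_h$ has no pole at infinity, so the genus zero criterion of \cite{GM1} does not apply. For the Monster, such functions are reached through the modular invariance of orbifold trace functions. Our argument uses only the Lie algebra.

The main point is the implication from (2) to (1). Earlier work in this direction concerns one Hauptmodul at a time, together with auxiliary functions that it determines. Cummins and Norton \cite{CN95} proved that rational Hauptmoduln of moonshine type are replicable, and Kim and Koo \cite{KK} found variants for $\Gamma_1(N)$. Product expansions for differences of particular Hauptmoduln appear in \cite{B92,GM2,Y17}, and Culf and Sebbar \cite{CS26} recently showed how the level descends under replication. In (2), by contrast, $f_{h^k}$ need not be the $k$th replicate of $f_h$; Remark \ref{rem:level} gives an example. Graded modules with such freely assigned Hauptmoduln are studied in \cite{DGVV}. The only links between the different functions are the Galois conjugations and congruences that all characters satisfy. We show that these suffice. The key step is Proposition \ref{prop:borel}, which says that the reduction of a Hauptmodul modulo $\ell$ determines its adelic symmetries that are upper triangular at $\ell$, up to translations.

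The theorem bears on Ogg's observation about the primes dividing the order of the Monster $\bM$. For $\fm$ at level $1$, Carnahan showed that q-compatible symmetries of prime order occur only for those fifteen primes \cite[Proposition 6.7]{C17}. In Section \ref{sec:ogg} we prove this, modulo inner automorphisms, for every infinite dimensional Fricke Lie algebra and every level. We also show that the groups in question have bounded order. We do not determine the best bound, nor the least level $N$ in (1).

Several of our tools are borrowed. The description of the Lie algebras follows \cite{J98,JLW95,C17}. The use of decomposition groups in Section \ref{sec:reduction} is in the spirit of Hida's treatment of the Igusa tower \cite{Hi09}. Equation \eqref{eq:symmetry} is a multiplicative symmetry of the kind studied by Heim and Murase \cite{HM15}, and the alternative between extra symmetry and univalence in Section \ref{sec:hecke} is modeled on \cite{CG97}. Section \ref{sec:converse} is a form of Selberg's identity for Kloosterman sums, and such sums were brought into Moonshine by Duncan and Frenkel \cite{DF11}.

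\section{Fricke and non-Fricke Lie algebras} \label{sec:algebras}

We write $e(x)=e^{2\pi i x}$, $p=e(\sigma)$ and $q=e(\tau)$, and regard series in $q$ as formal functions of $\tau$. The letter $\ell$ always denotes a prime. A \emph{Hauptmodul} is a holomorphic function on the upper half-plane $\fH$ that generates the function field of the compactification of $\Gamma\backslash\fH$, for some discrete group $\Gamma<SL_2(\bR)$ containing some $\Gamma(M)$. The elements of such a group are proportional to rational matrices.

\begin{defn}
Let $\fg=\bigoplus\fg_{m,n}$ be a $\bZ\times\bZ$-graded Borcherds-Kac-Moody algebra of rank $2$, in which a root $(m,n)$ has norm $-2mn$ and simple roots have finite multiplicity.
\begin{enumerate}
\item $\fg$ is \emph{Fricke} if its simple roots are $(1,-1)$, with multiplicity one, and some of the $(1,n)$ with $n\geq1$.
\item $\fg$ is \emph{non-Fricke} if its simple roots are some of the $(m,0)$ with $m\geq1$, and at least one of the $(1,n)$ with $n\geq1$.
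\end{enumerate}
\end{defn}

The first definition agrees with Carnahan's by \cite[Lemma 3.3]{C17}. Up to rescaling the second coordinate, the second describes the Monstrous Lie algebras of the non-Fricke elements of $\bM$; see \cite[Proposition 4.4]{GM2} and \cite[Section 5]{C18}.

Put $W_n=\fg_{1,n}$ for $n\geq1$, and $W=\bigoplus W_n$. Let $Z$ be the sum of the other simple root spaces. Thus $Z=\fg_{1,-1}=\bC e_0$ in the Fricke case, and $Z=\bigoplus_{m\geq1}\fg_{m,0}$ is abelian in the non-Fricke case. The positive subalgebra is $\fn=Z\ltimes\fu$, where $\fu=\bigoplus_{m,n\geq1}\fg_{m,n}$ is the free Lie algebra on
\[ \cV=\bigoplus_{n\geq1}\bigoplus_{i=0}^{n-1}(\ad e_0)^iW_n\quad\text{(Fricke)},\qquad \cV=\operatorname{Sym}(Z)\otimes W\quad\text{(non-Fricke)}. \]
The first case is Jurisich's decomposition \cite{J98}. In the second, the only defining relation of $\fn$ is $[Z,Z]=0$, so $\fn$ has the same universal property as the stated semidirect product. In both cases, arbitrary linear automorphisms or gradings of the simple root spaces extend to $\fn$.

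From now on $\fg$ is Fricke or non-Fricke, and \emph{infinite dimensional}. The last condition means that $\dim\cV\geq2$.

A homogeneous automorphism is one that fixes the Cartan subalgebra pointwise. For a group of these, $\fg_{-m,-n}$ is the dual module of $\fg_{m,n}$. Given such an automorphism $h$, set $c_h(m,n)=\Tr(h|\fg_{m,n})$ and $f_h(\tau)=\sum_nc_h(1,n)q^n$, and define
\[ F_h(\sigma)=\begin{cases} p^{-1}+\sum_{n\geq1}c_h(1,-1)^nc_h(1,n)p^n&\text{(Fricke)},\\ p^{-1}\prod_{m\geq1}\det(1-hp^m|\fg_{m,0})&\text{(non-Fricke)}.\end{cases} \]
The enveloping algebra of $\fn$ is isomorphic, as a graded module, both to $\operatorname{Sym}(\fn)$ and to $\operatorname{Sym}(Z)\otimes\bigoplus_k\cV^{\otimes k}$. Comparing traces gives the twisted denominator identity
\begin{equation}\label{eq:denominator}
\log\bigl(p(F_h(\sigma)-f_h(\tau))\bigr)=-\sum_{m\geq1}\sum_{n\in\bZ}\sum_{k\geq1}\frac1kc_{h^k}(m,n)p^{km}q^{kn}.
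\end{equation}
If $h$ has finite order, the coefficients of $F_h$ and $f_h$ are values of virtual characters of $\langle h\rangle$. They are therefore cyclotomic integers, and
\begin{equation}\label{eq:frobenius}
F_{h^\ell}(\ell\tau)\equiv F_h(\tau)^\ell,\qquad f_{h^\ell}(\ell\tau)\equiv f_h(\tau)^\ell\pmod\ell.
\end{equation}

\begin{defn}
A group $H$ of homogeneous automorphisms is \emph{level $N$ q-compatible} if $\fg_{m,n}\cong\fg_{m',n'}$ as $H$-modules for all nonzero degrees satisfying
\begin{equation}\label{eq:equivalent}
mn=m'n',\qquad m\equiv m',\quad n\equiv n'\pmod N.
\end{equation}
It is \emph{q-compatible} if this holds for some $N$. It is \emph{q-compatible on the axes} if, for some $N$, this holds for the degrees with $mn=0$. An element $h$ has the \emph{genus zero property} if either $f_h=0$, or $F_h$ is a Hauptmodul and $f_h=F_h\circ\gamma$ for some $\gamma\in GL_2^+(\bQ)$.
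\end{defn}

\begin{thm}\label{thm:main}
Let $H$ be a group of homogeneous automorphisms of an infinite dimensional Fricke or non-Fricke Lie algebra. Then $H$ is q-compatible if and only if $H$ is finite, every element of $H$ has the genus zero property, and $H$ is q-compatible on the axes.
\end{thm}

In the Fricke case there are no roots on the axes, $f_h$ is nonzero, and $F_h$ is a rational translate of $f_h$ when $h$ has finite order. We thus recover the theorem in the introduction. In the non-Fricke case we list the condition on the axes separately because the genus zero property says nothing about $F_h$ when $f_h=0$. Theorem \ref{thm:main} is the combination of Theorems \ref{thm:finite}, \ref{thm:forward} and \ref{thm:converse}.

\section{Finiteness of q-compatible groups} \label{sec:finite}

Fix a level $N$. We first relate high simple root spaces to lower ones; compare \cite[Proposition 6.8]{C17}. Choose $n_1$ so that every class modulo $2N$ containing some $n$ with $W_n\neq0$ contains one with $n\leq n_1$. Put $n_0=6N(n_1+4)$.

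Suppose $n>n_0$ and $W_n\neq0$. Choose $n'\leq n_1$ with $n'\equiv n\pmod{2N}$ and a nonzero $y\in W_{n'}$. Then $s=(n+(2N-1)n')/2$ is a multiple of $N$, and
\begin{equation}\label{eq:descent-bound}
8N+s+(2N-1)(2+n')\leq n.
\end{equation}
Since $\fu$ is free, we have an injection
\begin{equation}\label{eq:descent}
(\ad y)^{2N-1}:W_n\hookrightarrow\fg_{2N,2s}.
\end{equation}
The degrees $(2N,2s)$ and $(4N,s)$ satisfy \eqref{eq:equivalent}. Because $s+4N<n$, the space $\fg_{4N,s}$ lies in the subalgebra generated by $Z$ and the $W_j$ with $j<n$.

\begin{lem}\label{lem:gradings}
Grade the simple root spaces by an abelian group $X$, and extend this grading to $\fn$. Suppose that the same weights occur in $\fg_{m,n}$ and $\fg_{m',n'}$ whenever $m,m'\geq1$ and \eqref{eq:equivalent} holds. Then the weights generate a finite subgroup of $X$.
\end{lem}

\begin{proof}
Only finitely many weights occur in $Z$, since those of $\fg_{m,0}$ are periodic in $m$. Use \eqref{eq:descent} with $y$ a weight vector. By induction, all weights lie in the group generated by the weights of $Z$ and $W_1,\dots,W_{n_0}$. It remains to show that every homomorphism from this finitely generated group to $\bR$ vanishes. We may therefore assume $X=\bR$, and must prove that all weights are zero.

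Choose $C$ so that the bound $|w|\leq C(2m+n)$ holds for each weight $w$ occurring in degree $(m,n)$ in $Z$ or in $W_1,\dots,W_{n_0}$. This bound is inherited by brackets. It passes inductively to all $W_n$ by \eqref{eq:descent-bound} and \eqref{eq:descent}, so it holds on $\fn$.

Choose a basis of $\cV$ that is homogeneous for degree and weight. Write $\xi(x)=(m,n,w)$ for the degree and weight of a basis vector $x$. Let $\cC\subset\bR^3$ be the closed convex cone generated by the $\xi(x)$. It contains the triple of every nonzero homogeneous element of $\fu$.

We claim that $\cC$ is stable under $\theta_r(m,n,w)=(rm,n/r,w)$ for all $r>0$. It suffices to treat $r=a/b$ with $a,b$ positive integers. Put $L=Nab$, and let $x\neq x'$ be basis vectors. For each $k\geq1$ there is a nonzero Lie monomial containing $kL$ copies of $x$ and $L$ copies of $x'$. Its degree $(m,n)$ and the degree $(rm,n/r)$ satisfy \eqref{eq:equivalent}. Hence $\theta_r(k\xi(x)+\xi(x'))\in\cC$. Dividing by $k$ and letting $k\to\infty$ proves the claim. Minimizing $2rm+n/r$ over $r$, we find that $|w|\leq C\sqrt{8mn}$ on $\cC$.

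On $\cV$ this improves to
\begin{equation}\label{eq:small-weights}
|w|=O(\sqrt m+\sqrt n).
\end{equation}
Indeed, in the Fricke case the weight of $(\ad e_0)^ix$, for $x\in W_j$, lies between weights occurring in degrees $(1,j)$ and $(j,1)$. In the non-Fricke case, fix a weight vector $x_0\in W$. The weight of $z\otimes x$ differs by a constant from the sum of the weights of $z\otimes x_0$ and $x$.

Suppose some weight of $\cV$ is nonzero. After a change of sign, the supremum $c$ of $w/\sqrt{mn}$ over our basis is positive, and it is finite. By the claim, $(\lambda^{-1},\lambda,c)\in\cC$ for all $\lambda>0$. Choose $\lambda$ with $\lambda^2$ irrational. Then $\lambda m+n/\lambda>2\sqrt{mn}$ for positive integers $m,n$, so each basis vector satisfies
\[ \frac{2w}{\lambda m+n/\lambda}<c. \]
These ratios tend to zero by \eqref{eq:small-weights}, so their supremum $c'$ is less than $c$. The linear inequality $2w\leq c'(\lambda m+n/\lambda)$ then holds on $\cC$, but fails at $(\lambda^{-1},\lambda,c)$. Thus all weights of $\cV$ vanish.

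In the non-Fricke case, $W$ and $Z\otimes W$ lie in $\cV$, so $Z$ has weight zero. In the Fricke case, the claim shows that $\cV$ is not concentrated in degree $(1,1)$. Hence $[e_0,W]\neq0$, and $e_0$ has weight zero.
\end{proof}

\begin{thm}\label{thm:finite}
Every q-compatible group $H$ of homogeneous automorphisms of $\fg$ is finite.
\end{thm}

\begin{proof}
Let $h\in H$. Its generalized eigenspaces define a grading by $\bC^\times$, so by Lemma \ref{lem:gradings} some power $h^k$ with $k\geq1$ is unipotent on every root space. On each simple root space, choose a representation of $SL_2(\bC)$ in which $\mat1101$ acts as $h^k$. These extend to an action on $\fn$. A finite dimensional representation of $SL_2(\bC)$ is determined by the Jordan type of $\mat1101$. Hence the weights of the diagonal torus satisfy the hypothesis of the lemma with $X=\bZ$. They therefore vanish, and $h^k=1$. So $H$ is a torsion group.

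Suppose $h$ acts trivially on $W_1,\dots,W_{n_0}$, on $\fg_{1,-1}$, and on $\fg_{m,0}$ for $1\leq m\leq N$. Then it acts trivially on $Z$, and on all $W_n$ by \eqref{eq:descent} and induction. So $H$ has a faithful finite dimensional representation. By the Jordan-Schur theorem, a torsion subgroup of $GL_d(\bC)$ has an abelian subgroup $A$ of finite index. The group $A$ is diagonalizable on each root space. By the lemma, the characters that occur generate a finite group. They separate the points of $A$, so $A$ is finite.
\end{proof}

\section{Hauptmoduln modulo a prime} \label{sec:reduction}

Let $\bA$ be the ring of finite adeles of $\bQ$. Let $\psi$ be the character of $\bA/\Zh=\bQ/\bZ$ induced by $e$, and put $u(x)=\mat1x01$. We regard $GL_2(\bQ_\ell)$ as the subgroup of $GL_2(\bA)$ whose other components are trivial, and write $g_\ell$ for the $\ell$-component of $g$.

Let $\cF$ be the field of modular functions of all levels with cyclotomic Fourier coefficients. By Shimura's theory \cite[Proposition 6.9 and Theorem 6.23]{Sh71}, $GL_2(\bA)$ acts on $\cF$ on the right, and $GL_2(\bA)/\bQ^\times\cong\Aut(\cF)$. The action has the following description.
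\begin{enumerate}
\item An element $\gamma\in GL_2^+(\bQ)$ acts by $A\mapsto A\circ\gamma$.
\item For $d\in\Zh^\times$, the matrix $\diag(1,d)$ acts on coefficients by the automorphism that raises roots of unity to the power $d$.
\item The kernel $\cK(M)$ of $SL_2(\Zh)\to SL_2(\bZ/M\bZ)$ fixes the $\Gamma(M)$-invariant functions.
\end{enumerate}
In particular, $u(x)$ multiplies the coefficient of $q^r$ by $\psi(rx)$. The subgroup fixing the constants $\Qab$ is
\[ G=\{g:\det g\in\bQ_{>0}\}=\cK(M)\,GL_2^+(\bQ)\qquad(M\geq1). \]
Every $g\in G$ can be written as $\kappa\beta$, with $\kappa\in SL_2(\Zh)$ and $\beta\in GL_2^+(\bQ)$ upper triangular. If $F\in\cF$ is a Hauptmodul, then the fixed field of its stabilizer $G_F$ in $G$ is $\Qab(F)$. So $\cF/\Qab(F)$ is Galois, with group $G_F/\bQ^\times$.

Fix a valuation $v$ of $\Qab$ above $\ell$. If $A\in\cF$ is holomorphic on $\fH$, its coefficients have bounded denominators, and we let $v(A)$ be the least of their valuations. Such functions have fraction field $\cF$, so by Gauss's lemma we obtain a valuation $v$ on $\cF$. A bar denotes the image in the residue field. For holomorphic functions this amounts to reducing the $q$-expansion.

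\begin{lem}\label{lem:inertia}
Let $g\in G$.
\begin{enumerate}
\item If $g_\ell$ is upper triangular, then $g$ preserves $v$.
\item The element $g$ preserves $v$ and acts trivially on the residue field if and only if $g\in\bQ^\times u(\bQ_\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=\kappa\beta$ as above, with $\beta\tau=r\tau+s$. Clearly $\beta$ preserves $v$. In (1), $\kappa_\ell$ is upper triangular. On functions of level $M$, $\kappa$ therefore acts as an element of $\Gamma_0(\ell^a)$, where $\ell^a$ exactly divides $M$. Such elements preserve the valuation of the $q$-expansion of a modular form on $\Gamma(M)$, by \cite[VII, Corollaire 3.12]{DR73}. This proves (1).

In (2), the group $u(\bQ_\ell)$ acts trivially because roots of unity of $\ell$-power order reduce to $1$. Conversely, suppose $g$ acts trivially. Then $j^g=j(r\tau+s)$ has the same reduction as $j$, so $r=1$.

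We now use the Siegel functions $g_a$, for nonzero $a=(a_1,a_2)\in(\frac1M\bZ/\bZ)^2$; see \cite[Chapter 2]{KL81}. Their powers $S_a=g_a^{12M}$ lie in $\cF$ and satisfy $S_a^\kappa=S_{a\kappa}$. For $0\leq a_1<1$ we have $S_a=c_aq^{6MB_2(a_1)}(1+\cdots)$, where $c_a\neq0$, the last series has integral coefficients, and $B_2(x)=x^2-x+\frac16$. The functions $S_a(\tau)/c_a$ and $S_{a\kappa}(\tau+s)/c_a$ have the same reduction, hence the same leading exponent. So the first coordinate of $a\kappa$ is $\pm a_1$ for every $a$. Taking $a=(0,1/M)$ and $a=(1/M,0)$ for all $M$, we get $\kappa\in\pm u(\Zh)$.

Thus $g\in\bQ^\times u(x)$ for some $x\in\bA$. The leading coefficient of $j(\tau/M)^g$ shows that $\psi(x/M)$ has $\ell$-power order for every $M$. Hence $x\in\bQ_\ell$.
\end{proof}

\begin{prop}\label{prop:borel}
Let $F=\zeta q^{-1}+\sum_{n\geq0}a_nq^n$ be a Hauptmodul, with $\zeta$ a root of unity. Let $f=F\circ\gamma$ with $\gamma\in GL_2^+(\bQ)$, and suppose that $F$ and $f$ have cyclotomic integer coefficients. If $g\in G$ and $g_\ell$ is upper triangular, then
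\[ \{x\in\bQ_\ell:F^{u(x)g}=f\} \]
is a coset of $\bZ_\ell$ if $\bar F^{\,g}=\bar f$, and is empty otherwise.
\end{prop}

\begin{proof}
The stabilizer of $F$ in $u(\bQ_\ell)$ is $u(\bZ_\ell)$, so the set is empty or a coset. If it is nonempty, then $\bar F^{\,g}=\bar f$ by Lemma \ref{lem:inertia}.

Conversely, assume $\bar F^{\,g}=\bar f$, and put $\rho=\gamma g^{-1}$. Then $F^\rho$ and $F$ have the same reduction, and it is transcendental over $\bar\bF_\ell$. So the valuations $v$ and $A\mapsto v(A^\rho)$ both restrict to the Gauss valuation of $\Qab(F)$, whose residue field is $\bar\bF_\ell(\bar F)$.

In a Galois extension, the Galois group is transitive on the extensions of a valuation, and the decomposition group surjects onto the automorphism group of the residue extension \cite[II.9.1 and II.9.9]{Ne99}. By the first fact, we may multiply $\rho$ on the left by an element of $G_F$ so that it preserves $v$. It then induces an automorphism of the residue field that fixes $\bar\bF_\ell(\bar F)$. By the second fact, another such multiplication makes this automorphism trivial. Neither step changes $F^\rho$. Lemma \ref{lem:inertia} now gives $F^\rho=F^{u(x)}$ for some $x\in\bQ_\ell$, that is, $f=F^{u(x)g}$.
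\end{proof}

\section{Modular equations and the genus zero property} \label{sec:hecke}

In this section $H$ is level $N$ q-compatible, and hence finite. We first prove a non-Fricke counterpart of \cite[Theorem 5.6]{C17}, and then exclude the degenerate functions in both cases.

Until Theorem \ref{thm:forward}, let $\fg$ be non-Fricke, and fix $h\in H$ with $f_h\neq0$. Write $F=F_h$ and $f=f_h$, and let $K$ be an even common multiple of $N$ and the order of $h$. The numbers $z_k(m)=c_{h^k}(m,0)$, for $m\geq1$, have period $K$ in both $k$ and $m$. In particular, $F$ is holomorphic and nowhere zero on $\fH$. Given $\ell$, we let $\beta$ range over the $\ell+1$ maps $\tau\mapsto\ell\tau$ and $\tau\mapsto(\tau+b)/\ell$, for $b$ modulo $\ell$.

\begin{lem}\label{lem:modular-equation}
For each $\ell\equiv1\pmod K$ there is a polynomial $\Phi_\ell$ such that
\begin{equation}\label{eq:modular-equation}
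\Phi_\ell(F(\tau),Y)=\prod_\beta\bigl(Y-F(\beta\tau)\bigr)
\end{equation}
and $\Phi_\ell(f(\tau),f(\ell\tau))=0$.
\end{lem}

\begin{proof}
Write \eqref{eq:denominator} as $-\sum b(m,n)p^mq^n$, so that $b(m,n)=\sum_{k|(m,n)}\frac1kc_{h^k}(m/k,n/k)$. Set $b=0$ at nonintegral arguments. In $\ell b(\ell m,n)$, the terms with $\ell|k$ sum to $b(m,n/\ell)$, because $h^\ell=h$. In $\ell b(m,\ell n)$ they sum to $b(m/\ell,n)$. The remaining terms of the two sums agree by q-compatibility. Hence
\begin{equation}\label{eq:hecke}
b(m/\ell,n)+\ell b(\ell m,n)=b(m,n/\ell)+\ell b(m,\ell n).
\end{equation}
This says that summing \eqref{eq:denominator} over $\beta$ gives the same result in either variable. Since $\ell$ is odd, $\prod_\beta e(\beta\sigma)=p^{\ell+1}$. Exponentiating gives
\begin{equation}\label{eq:symmetry}
\prod_\beta\bigl(F(\beta\sigma)-f(\tau)\bigr)=\prod_\beta\bigl(F(\sigma)-f(\beta\tau)\bigr).
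\end{equation}
The left side lies in $\bC((p))\otimes\bC[f]$, and the right side in $\bC[F]\otimes\bC[[q]]$. So both equal $\Phi_\ell(F(\sigma),f(\tau))$ for a polynomial $\Phi_\ell$. The powers of $f$ are linearly independent, as are those of $F$. We obtain \eqref{eq:modular-equation} and $\Phi_\ell(X,f(\tau))=\prod_\beta(X-f(\beta\tau))$. Now put $X=f(\tau/\ell)$ and replace $\tau$ by $\ell\tau$.
\end{proof}

We study $F$ near the real line through its logarithm
\[ \Lambda(\tau)=-2\pi i\tau-\sum_{k\geq1}\frac1k\sum_{m\geq1}z_k(m)q^{km}. \]
The $k$th term is a rational function of $q$ whose poles are simple and lie at roots of unity. It is uniformly $O(1/(k^2\im\tau))$. Let $x\in\bR$, and let $z\to0$ nontangentially in $\fH$. By dominated convergence,
\begin{equation}\label{eq:alpha}
\frac z{2\pi i}\Lambda(x+z)\longrightarrow\alpha(x):=-\frac1{4\pi^2}\sum_{k\geq1}\frac1{k^2}\lim_{R\to\infty}\frac1R\sum_{m=1}^Rz_k(m)e(kmx).
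\end{equation}
The $k$th mean vanishes unless $Kkx\in\bZ$, so $\alpha(x)=0$ for irrational $x$. For coprime $a,c$ with $c>0$, substituting $k=\nu c/K$ gives $\alpha(a/c)=\chi(a,c)/c^2$, where
\[ \chi(a,c)=-\frac K{4\pi^2}\sum_{\nu\geq1,\ K|\nu c}\frac1{\nu^2}\sum_{m=1}^Kz_{\nu c/K}(m)\,e(\nu am/K). \]
This formula defines $\chi$ on all of $\bZ^2$. It depends only on $(a,c)$ modulo $K^2$, and $\chi(-a,-c)=\overline{\chi(a,c)}$.

\begin{lem}\label{lem:cusp}
Every $\alpha(x)$ is real. If $\alpha(x)>0$, then $F(x+z)=F(x'-\alpha(x)/z)$ on $\fH$ for some $x'\in\bQ$.
\end{lem}

\begin{proof}
Suppose $\alpha=\alpha(x)\notin\bR_{\leq0}$. Then $x$ is rational, and we can choose a closed sector with vertex $0$ that otherwise lies in $\fH\cap\alpha\fH$. As $z\to0$ in this sector, $F(x+z)\to\infty$. The map $q\mapsto1/F$ is invertible near $q=0$. So for small $z$ in the sector we can write $F(x+z)=F(\phi(z))$, where $\phi$ is holomorphic and $\phi(z)=-\Lambda(x+z)/2\pi i+o(1)$. In particular, $z\phi(z)\to-\alpha$ and $\im\phi(z)\to\infty$.

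Choose $\ell\equiv1\pmod K$ with $(\ell-1)x\in\bZ$. Then $F(x+z/\ell)$ is a root of $\Phi_\ell(F(x+z),Y)$. Hence $F(\phi(z/\ell))=F(\beta\phi(z))$ for some $\beta$. For small $z$ both arguments have large imaginary part, so they differ by an integer. Comparing imaginary parts shows that $\beta$ is multiplication by $\ell$. By continuity, $\phi(z/\ell)=\ell\phi(z)+\nu$ for a fixed integer $\nu$.

Put $x'=-\nu/(\ell-1)$. Then $z(\phi(z)-x')$ is invariant under $z\mapsto z/\ell$, so it equals its limit $-\alpha$. By analytic continuation, $F(x+z)=F(x'-\alpha/z)$ on $\fH\cap\alpha\fH$. If $\alpha$ were not real, the right side would be holomorphic near $z=1$ or near $z=-1$. The left side is unbounded near both points, by periodicity. So $\alpha>0$.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Either $F$ is a Hauptmodul, or $F=q^{-1}$.
\end{prop}

\begin{proof}
Suppose first that $\alpha(x_0)>0$ for some $x_0$. Let $\Gamma<SL_2(\bR)$ be the invariance group of $F$, acting on column vectors, and let $\varepsilon=(1,0)$. The stabilizer of $\infty$ in $\Gamma$ is $\pm u(\bZ)$. If $\gamma\in\Gamma$ and $\gamma\varepsilon=(a,c)$ with $c\neq0$, then $\gamma^{-1}(a/c+z)$ differs from $-1/(c^2z)$ by a constant. So $\alpha(a/c)=c^{-2}$. Together with Lemma \ref{lem:cusp}, this shows that the orbit $\Gamma\varepsilon$ agrees away from the line $\bR\varepsilon$ with
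\[ \Sigma=\bigl\{\chi(a,c)^{-1/2}(a,c):a,c\in\bZ\text{ coprime},\ \chi(a,c)>0\bigr\}. \]
The set $\Sigma$ is discrete and $\Gamma(K^2)$-invariant.

We check that $\varepsilon\in\Sigma$. Both $\Gamma$ and $\Gamma(K^2)$ contain nontrivial unipotent elements fixing $y=(x_0,1)$. These translate the line $\varepsilon+\bR y$ by $\omega y$ and $\omega'y$ respectively, and we may take $\omega,\omega'>0$. In turn, the points $\varepsilon+\omega y$, $\varepsilon+(\omega+\omega')y$ and $\varepsilon+\omega'y$ lie in both $\Gamma\varepsilon$ and $\Sigma$. Hence $\varepsilon\in\Sigma$, and $\Sigma=\Gamma\varepsilon$.

The stabilizer $\Gamma'$ of $\Sigma$ in $SL_2(\bR)$ is discrete, so it contains $\Gamma(K^2)$ with finite index. Since $\Gamma$ is transitive on $\Sigma$, its index in $\Gamma'$ equals the index of $u(\bZ)$ in $\Gamma'\cap u(\bR)$, which is finite. So $\Gamma$ is commensurable with $SL_2(\bZ)$. By \eqref{eq:alpha}, $F$ is meromorphic at the cusps, and has a pole at $x$ exactly when $\alpha(x)>0$. By Lemma \ref{lem:cusp}, it has only one pole on the compactified quotient, and this pole is simple. So $F$ generates the function field. Finally, a modular function for a finite index subgroup of $SL_2(\bZ)$ that is holomorphic on $\fH$ and has integral coefficients in a number field is invariant under some $\Gamma(M)$. This is the unbounded denominators theorem \cite{CDT}. Thus $F$ is a Hauptmodul.

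Now suppose that $\alpha(x)\leq0$ for all $x$. We claim that
\begin{equation}\label{eq:slow}
\limsup_{y\to0^+}\ \sup_{x\in\bR}\ y\log|F(x+iy)|\leq0.
\end{equation}
The terms of $\Lambda$ with $k>R$ contribute $O(1/R)$. The sum of the other terms has finitely many poles modulo $\bZ$, and its real part is bounded away from them for $y\leq1$. At a pole $x$ its polar part is $2\pi i(\alpha(x)+O(1/R))/(\tau-x)$. The real part of $2\pi i\alpha(x)/(\tau-x)$ is nonpositive on $\fH$. Letting $R\to\infty$ proves the claim.

Suppose $F(\sigma)=F(\tau)$. For each $\ell\equiv1\pmod K$, equation \eqref{eq:modular-equation} gives $F(\ell\sigma)=F(\beta\tau)$ for some $\beta$. As $\log|F(\ell\sigma)|\sim2\pi\ell\im\sigma$, the bound \eqref{eq:slow} forces $\beta\tau=\ell\tau$ for large $\ell$. Then $\ell(\sigma-\tau)\in\bZ$. Using two such primes gives $\sigma-\tau\in\bZ$. So $1/F$ is univalent in the disc $|q|<1$. The logarithmic coefficients of a univalent function are square summable \cite{DL79}, so $\sum_m|b(m,0)|^2<\infty$. However, \eqref{eq:hecke} gives $b(\ell m,0)=(1+1/\ell)b(m,0)$ for all $\ell\equiv1\pmod K$ not dividing $m$. Hence every $b(m,0)$ vanishes, and $F=q^{-1}$.
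\end{proof}

\begin{prop}\label{prop:other-cusp}
If $F$ is a Hauptmodul, then $f=F\circ\gamma$ for some $\gamma\in GL_2^+(\bQ)$. If $F=q^{-1}$, then $f=\zeta q^r$ with $\zeta$ a root of unity.
\end{prop}

\begin{proof}
We first find a series $F^0=a_1q+a_2q^2+\cdots$, with $a_1\neq0$, that satisfies \eqref{eq:modular-equation} in place of $F$ for some $\ell$. If $F=q^{-1}$, then $\Phi_\ell=(Y-X^\ell)(Y^\ell-X)$, and we take $F^0=q$.

If $F$ is a Hauptmodul, its zero lies at a cusp. We can therefore choose an integral matrix $\gamma_0$, of determinant $d>0$, such that $F^0=F\circ\gamma_0$ has the stated form. Let $F$ be $\Gamma(M)$-invariant, and take $\ell\equiv1\pmod{KMd}$. Represent each $\beta$ by a matrix of determinant $\ell$ congruent to $1$ modulo $Md$. Then $\gamma_0\beta\gamma_0^{-1}$ is integral and congruent to $1$ modulo $M$, so it lies in some coset $\Gamma(M)\beta'$. Hence $F^0(\beta\tau)=F(\beta'\gamma_0\tau)$ is a root of $\Phi_\ell(F^0(\tau),Y)$. These $\ell+1$ roots have distinct leading terms, so $F^0$ satisfies \eqref{eq:modular-equation}.

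In either case, $f$ is obtained from $F^0$ by substituting a nonzero series $\theta\in q\bC[[q]]$ for $q$. Since $\Phi_\ell(f(\tau),f(\ell\tau))=0$, the series $\theta(q^\ell)$ is either $\theta^\ell$ or an $\ell$th root of $\theta$. The orders of vanishing exclude the second possibility. Comparing the lowest two terms in $\theta(q^\ell)=\theta(q)^\ell$ gives $\theta=\zeta q^r$ with $\zeta^{\ell-1}=1$. Thus $f(\tau)=F^0(r\tau+s)$ with $s\in\bQ$.
\end{proof}

\begin{thm}\label{thm:forward}
Let $\fg$ be Fricke or non-Fricke, and let $H$ be q-compatible. Then every $h\in H$ has the genus zero property.
\end{thm}

\begin{proof}
Let $h$ be a counterexample of least order. In the Fricke case we apply \cite[Theorem 5.6]{C17}, where the Hauptmoduln come from \cite[Theorem 4.6]{GM1} and are congruence functions. It gives $f_h=aq^{-1}+cq$, with $a$ a root of unity and $c$ zero or a root of unity. In the non-Fricke case, $F_h=q^{-1}$ and $f_h=\zeta q^r$ by Propositions \ref{prop:dichotomy} and \ref{prop:other-cusp}.

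If $h=1$, either conclusion gives $\dim\cV\leq1$, which we have excluded. So some prime $\ell$ divides the order of $h$. By \eqref{eq:frobenius}, $f_{h^\ell}\neq0$, and the reduction of $F_{h^\ell}$ at a valuation above $\ell$ is a Laurent polynomial. By minimality, $F_{h^\ell}$ is a Hauptmodul. Then $j$ is algebraic over $\Qab(F_{h^\ell})$, so $\bar j$ is algebraic over $\bar\bF_\ell(\bar F_{h^\ell})\subseteq\bar\bF_\ell(q)$. This contradicts Voloch's theorem that $q$ is transcendental over $\bar\bF_\ell(\bar j)$ \cite{V96}.
\end{proof}

\section{Kloosterman sums and the converse} \label{sec:converse}

We now recover q-compatibility from the genus zero property. The traces on each column of root spaces form a modular function, whose poles are described by exponential sums. We compare these sums one prime at a time.

\subsection*{A local computation}

For a positive integer $\Delta$, let $X_\Delta$ be the scheme of $2\times2$ matrices of determinant $\Delta$. We normalize Haar measure so that $\bZ_\ell$ has volume $1$. For a locally constant, compactly supported function $\phi$ on $X_\Delta(\bQ_\ell)$, and for $C\in\bQ_\ell^\times$, put
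\[ I_\phi(m,n;C)=\frac1{|C|_\ell^2}\iint_{\bQ_\ell^2}\phi\begin{pmatrix}A&(AD-\Delta)/C\\C&D\end{pmatrix}\psi\Bigl(\frac{nD-mA}C\Bigr)\,dA\,dD. \]

\begin{lem}\label{lem:local}
Suppose that $\int_{\bQ_\ell}\phi(u(x)g)\,dx=0$ for every upper triangular $g$. Then there is an integer $\nu$ such that $I_\phi(m,n;C)=I_\phi(rm,n/r;C)$ for all $C$, whenever $r\in\bQ_\ell^\times$ and the pairs $(m,n)$ and $(rm,n/r)$ lie in $\bZ_\ell^2$ and are congruent modulo $\ell^{2\nu}$.
\end{lem}

\begin{proof}
We take $\nu$ large in terms of $\phi$ alone. If $m$ or $n$ is not divisible by $\ell^\nu$, then $r\equiv1\pmod{\ell^\nu}$. The substitution $(A,D)\mapsto(A/r,rD)$ then preserves $\phi$, and gives the equality. It remains to show that $I_\phi(m,n;C)$ is independent of $m,n\in\ell^\nu\bZ_\ell$.

Let $R$ bound the absolute values of all entries on the support of $\phi$. For $A\neq0$, put $D=(\Delta+BC)/A$. If $|C|<|\Delta|/R$, then both $\phi\mat ABCD$ and $\phi\mat AB0{\Delta/A}$ vanish outside the compact set where $|B|\leq R$ and $|\Delta|/R\leq|A|\leq R$. By uniform local constancy, there is an $\epsilon>0$ such that these two values agree whenever $|C|<\epsilon$. On the same compact set $\psi(nB/A)=1$, since $\nu$ is large. For $|C|<\epsilon$ we get
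\[ I_\phi(m,n;C)=\frac1{|C|}\int\psi\Bigl(\frac{n\Delta/A-mA}C\Bigr)\Bigl(\int\phi\mat AB0{\Delta/A}\,dB\Bigr)\frac{dA}{|A|}=0. \]
For $|C|\geq\epsilon$ and $\nu$ large, the character in the definition of $I_\phi$ is trivial on the support of the integrand. So the integral does not depend on $m$ and $n$.
\end{proof}

At almost all primes we need the same conclusion with no congruence condition. Let $\delta_\ell=\diag(1,\ell^{-1})\in GL_2(\bQ_\ell)$. Let $\phi_\ell^0$ and $\phi_\ell^1$ be the characteristic functions of $X_\Delta(\bZ_\ell)$ and $\delta_\ell^{-1}X_\Delta(\bZ_\ell)\delta_\ell$. The second set is defined by $A,D,\ell B,C/\ell\in\bZ_\ell$.

\begin{lem}\label{lem:good}
Let $\ell\nmid\Delta$ and $\phi=\phi_\ell^0-\ell^{-1}\phi_\ell^1$. For each $C$, the integral $I_\phi(m,n;C)$ takes the same value at all $(m,n)\in\bZ_\ell^2$ with $\ell|mn$.
\end{lem}

\begin{proof}
By symmetry, assume $\ell|n$. Let $c$ be the valuation of $C$. The integral is $0$ for $c<0$, and $1$ for $c=0$. For $c\geq1$ it equals
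\[ \Bigl(\sum_{AD\equiv\Delta\ (\ell^c)}-\frac1\ell\sum_{AD\equiv\Delta\ (\ell^{c-1})}\Bigr)\psi\Bigl(\frac{nD-mA}C\Bigr), \]
where $A$ and $D$ run modulo $\ell^c$. The summand depends only on $A$ and on $D$ modulo $\ell^{c-1}$, so the contributions of each unit $A$ cancel. For $c\geq2$ nothing remains. For $c=1$ the terms with $A=0$ remain, and give $-1$.
\end{proof}

\subsection*{The global sums}

Let $h$ be a homogeneous automorphism of finite order $|h|$, all of whose powers have the genus zero property. For squarefree $k\geq1$, put $F_{(k)}(\tau)=F_{h^k}(k\tau)$ and $f_{(k)}(\tau)=f_{h^k}(k\tau)$. Define
\[ U_k=\{g\in G:F_{(k)}^g=f_{(k)}\}, \]
with the convention that $U_k$ is empty if $f_{(k)}=0$. Each $U_k$ is invariant under $u(\Zh)$ on both sides. For squarefree $Q$, let
\[ \Psi_Q=\sum_{k|Q}\frac{\mu(k)}k\mathbf 1_{U_k}. \]

\begin{lem}\label{lem:vanishing}
If $\ell|Q$, $g\in G$, and $g_\ell$ is upper triangular, then $\int_{\bQ_\ell}\Psi_Q(u(x)g)\,dx=0$.
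\end{lem}

\begin{proof}
Suppose $f_{(k)}\neq0$. Conjugate by $\diag(k,1)$ and apply Proposition \ref{prop:borel} to $F_{h^k}$ and $f_{h^k}$. This shows that $\{x\in\bQ_\ell:u(x)g\in U_k\}$ is a coset of $k^{-1}\bZ_\ell$ if $\bar F_{(k)}^{\,g}=\bar f_{(k)}$, and is empty otherwise.

Now pair each $k|Q$ prime to $\ell$ with $\ell k$. By \eqref{eq:frobenius}, the reductions of $F_{(\ell k)}$ and $f_{(\ell k)}$ are the $\ell$th powers of those of $F_{(k)}$ and $f_{(k)}$. If one of $f_{(k)}$ and $f_{(\ell k)}$ is zero, then both reduce to zero, and both sets are empty. Otherwise, since Frobenius is injective, the sets for $k$ and $\ell k$ are either both empty or have volumes $1$ and $\ell$. In every case their contributions cancel.
\end{proof}

For $x,y\in\bQ$ and $t\in\bQ_{>0}$, the matrix $\gamma_{x,y,t}=\mat x{xy-t}1y$ acts by $\tau\mapsto x-t/(\tau+y)$. For integers $m,n$, define
\[ L_Q(m,n;t)=\sum_{x,y\in\bQ/\bZ}\Psi_Q(\gamma_{x,y,t})\,e(ny-mx). \]
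The next proof shows that this sum is finite.

\begin{prop}\label{prop:selberg}
There is an $N$ with the following property. For all nonzero integers $m,m'$ there is a squarefree $Q$, divisible by every prime factor of $mm'$, such that $L_Q(m,n;t)=L_Q(m',n';t)$ for all $t$ and all $n,n'$ satisfying \eqref{eq:equivalent}.
\end{prop}

\begin{proof}
Suppose $\ell\nmid k|h|$. Let $d\in\Zh^\times$ have component $1$ at $\ell$, and component $\ell$ elsewhere. Then $\delta_\ell$ is the product of $\diag(1,d)$ and the rational matrix $\diag(1,\ell^{-1})$. The first factor takes character values at $h^k$ to those at $h^{\ell k}$, and the second replaces $\tau$ by $\ell\tau$. Hence
\begin{equation}\label{eq:conjugate}
U_{\ell k}=\delta_\ell^{-1}U_k\delta_\ell.
\end{equation}

Each $U_k$ is a finite union of sets $\bQ^\times\cK(M)\gamma$ with $\gamma\in GL_2^+(\bQ)$. So for squarefree $\Delta$, the set $U_k\cap X_\Delta(\bA)$ is compact and open, and it is empty for all but finitely many $\Delta$. By \eqref{eq:conjugate}, a single finite set of $\Delta$ serves for all $k$. Choose a finite set $S$ of primes, containing the prime factors of $|h|$ and of these $\Delta$, with the following property: for all these $\Delta$ and all squarefree $k$ dividing $|h|$, the set $U_k\cap X_\Delta(\bA)$ is the product of a subset of $\prod_{\ell\in S}X_\Delta(\bQ_\ell)$ with $\prod_{\ell\notin S}X_\Delta(\bZ_\ell)$.

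Given $m$ and $m'$, let $S'$ be the set of primes outside $S$ that divide $mm'$. Let $Q$ be the product of the primes in $S\cup S'$. By \eqref{eq:conjugate}, on $X_\Delta(\bA)$ we have
\[ \Psi_Q=\phi_S\otimes\bigotimes_{\ell\in S'}(\phi_\ell^0-\ell^{-1}\phi_\ell^1)\otimes\bigotimes_{\ell\nmid Q}\phi_\ell^0, \]
where $\phi_S$ is locally constant, compactly supported, and independent of $m$ and $m'$. For $\ell\in S$, regard $\phi_S$ as a function of its $\ell$-component, with the others fixed. Only finitely many functions arise in this way, and by Lemma \ref{lem:vanishing} they satisfy the hypothesis of Lemma \ref{lem:local}. Choose one $\nu$ that works for all of them and for all of our $\Delta$. Put $N=\prod_{\ell\in S}\ell^{2\nu}$.

Write $t=\Delta/C^2$, with $\Delta$ squarefree and $C\in\bQ_{>0}$. If $\Delta$ is not in our finite set, both sums vanish. Otherwise, $C\gamma_{x,y,t}$ lies in $X_\Delta$, with diagonal entries $A=Cx$ and $D=Cy$. Since $\bQ/\bZ=\bA/\Zh$, we have
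\[ L_Q(m,n;t)=\iint_{\bA^2}\Psi_Q(C\gamma_{x,y,t})\,\psi(ny-mx)\,dx\,dy. \]
The integration at each prime has the form $I_\phi(m,n;C)$. Put $r=m'/m$, so that $(m',n')=(rm,n/r)$. We replace $(m,n)$ by $(m',n')$ in the local factors of the character. At $\ell\nmid Q$, the number $r$ is a unit, and $(A,D)\mapsto(A/r,rD)$ shows that the integral is unchanged. At $\ell\in S'$ we have $\ell|mn=m'n'$, and Lemma \ref{lem:good} applies. At the primes of $S$ we apply Lemma \ref{lem:local}, one prime at a time.
\end{proof}

\subsection*{From poles to root spaces}

Let $E$ be a modular function for a congruence group, holomorphic on $\fH$ and of period $1$. For $y\in\bQ$, its polar part at the cusp $-y$ is a uniquely determined finite sum:
\[ E(\tau)=\sum_{t\in\bQ_{>0}}a_E(y,t)\,e\Bigl(\frac t{\tau+y}\Bigr)+O(1)\qquad(\tau\to-y\text{ vertically}). \]
The orders of the poles of $E$ are bounded. So if $a_E(y,t)\neq0$ and $y$ has denominator $c$, then $tc^2$ is bounded. For $d\in\bZ$ we may therefore form the finite sum
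\[ \hat a_E(d,t)=\sum_{y\in\bQ/\bZ}a_E(y,t)e(dy). \]

\begin{lem}\label{lem:sieve}
Suppose $\hat a_E(d',t)=0$ for all $t$ and all $d'\equiv d\pmod R$. If $d\neq0$, then the coefficient of $q^d$ in $E$ is zero.
\end{lem}

\begin{proof}
The function $E'(\tau)=\frac1R\sum_{b\bmod R}e(-db/R)E(\tau+b/R)$ is again modular, and has the same coefficient of $q^d$. Translation by $b/R$ multiplies $\hat a_E(d',t)$ by $e(d'b/R)$. So $\hat a_{E'}(d',t)$ equals $\hat a_E(d',t)$ if $d'\equiv d\pmod R$, and is zero otherwise. Thus $\hat a_{E'}=0$, and $a_{E'}=0$ by Fourier inversion. Every cusp is equivalent to a rational one, so $E'$ has no poles and is constant.
\end{proof}

\begin{lem}\label{lem:columns}
For $m\neq0$, the series $E_m(\tau)=\sum_nc_h(m,n)q^{mn}$ is a modular function for a congruence group, holomorphic on $\fH$. If $Q$ is divisible by every prime factor of $m$, then $\hat a_{E_m}(mn,t)=L_Q(m,n;t)$.
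\end{lem}

\begin{proof}
Suppose first that $m>0$. The Faber polynomials of $F_h$ are defined by
\[ -\log\bigl(p(F_h(\sigma)-Y)\bigr)=\sum_{m\geq1}P_{h,m}(Y)\frac{p^m}m, \]
and they satisfy $P_{h,m}(F_h(\tau))=q^{-m}+O(q)$. Take the coefficient of $p^m$ in \eqref{eq:denominator} and apply M\"obius inversion. This gives
\[ B(\tau):=\sum_nc_h(m,n)q^n=\frac1m\sum_{k|m}\mu(k)P_{h^k,m/k}\bigl(f_{(k)}(\tau)\bigr). \]
So $B$ and $E_m(\tau)=B(m\tau)$ are modular and holomorphic on $\fH$.

If $f_{(k)}\neq0$, then $F_{(k)}$ is a Hauptmodul. Hence $f_{(k)}$ has a pole at $-y$ if and only if some $\gamma_{x,y,t}$ lies in $U_k$. In that case $t$ is unique, and the possible $x$ form one coset of $\frac1k\bZ$. Near $-y$ we then have
\[ P_{h^k,m/k}(f_{(k)}(\tau))=e(-m\gamma_{x,y,t}\tau)+O(1)=e(-mx)\,e\Bigl(\frac{mt}{\tau+y}\Bigr)+O(1). \]
There are $k$ choices of $x$ modulo $\bZ$. The sum of $e(-mx)$ over them is $ke(-mx)$ if $k|m$, and zero otherwise. Therefore
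\[ a_B(y,mt)=\frac1m\sum_{x\in\bQ/\bZ}\Psi_Q(\gamma_{x,y,t})e(-mx). \]
Now $a_{E_m}(y,t)=a_B(my,mt)$, and $y\mapsto my$ is $m$-to-one on $\bQ/\bZ$. The formula follows.

For negative degrees, duality gives $c_h(-m,-n)=\overline{c_h(m,n)}$. Thus $E_{-m}(\tau)=\overline{E_m(-\bar\tau)}$, and $\hat a_{E_{-m}}=\overline{\hat a_{E_m}}$. Since $\Psi_Q$ is real, we also have $L_Q(-m,-n;t)=\overline{L_Q(m,n;t)}$.
\end{proof}

\begin{thm}\label{thm:converse}
Let $H$ be a finite group of homogeneous automorphisms of $\fg$ that is q-compatible on the axes. If every element of $H$ has the genus zero property, then $H$ is q-compatible.
\end{thm}

\begin{proof}
Fix $h\in H$, and take $N$ from Proposition \ref{prop:selberg}. Suppose that \eqref{eq:equivalent} holds with $d=mn\neq0$, and put $R=N|mm'|$. For every $d'\equiv d\pmod R$, the degrees $(m,d'/m)$ and $(m',d'/m')$ are integral and satisfy \eqref{eq:equivalent}. Proposition \ref{prop:selberg} and Lemma \ref{lem:columns} give $\hat a_{E_m-E_{m'}}(d',t)=0$ for all $t$. By Lemma \ref{lem:sieve}, $c_h(m,n)=c_h(m',n')$.

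Now take a common multiple of these $N$ over all $h\in H$, and of a level that works on the axes. Representations of a finite group are determined by their characters, so $H$ is q-compatible at that level.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}\label{rem:level}
The level depends on the action, and not only on $\fg$. The McKay-Thompson series $T_{4C}=q^{-1}+20q-62q^3+216q^5+\cdots$ of \cite{CN79} is congruent to $J=j-744$ modulo $2$, and its coefficients are bounded in absolute value by those of $J$. So there is a homogeneous involution $h$ of $\fm$ with $f_h=T_{4C}$. Here $f_{h^2}=J$, while the second replicate of $f_h$ is $T_{2B}$. We have
\[ c_h(2,2)=-62+\tfrac12(20^2-196884)\neq0=c_h(1,4), \]
so $\langle h\rangle$ is not level $1$ q-compatible. Theorem \ref{thm:converse} shows that it is q-compatible at a higher level.
\end{rem}

\section{Ogg's primes} \label{sec:ogg}

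In this section $\fg$ is an infinite dimensional Fricke Lie algebra. Let $T$ be the torus of inner homogeneous automorphisms, in which $(\lambda_1,\lambda_2)$ acts on $\fg_{m,n}$ by $\lambda_1^m\lambda_2^n$. It is central among homogeneous automorphisms, and multiplying $h$ by $(\lambda,e(s))$ replaces $f_h(\tau)$ by $\lambda f_h(\tau+s)$. We first note what the theorem says about the trivial group; this completes \cite[Corollary 5.7]{C17}.

\begin{cor}\label{cor:algebras}
The trivial group is q-compatible on $\fg$ if and only if $f_1$ is a Hauptmodul. In that case $f_1$ is invariant under some $\Gamma_0(M)$ and some involution $\tau\mapsto-t/\tau$.
\end{cor}

\begin{proof}
The first claim is a case of Theorem \ref{thm:main}. Since $|f_1(x+iy)|\leq f_1(iy)$ and $f_1$ has a pole at some rational cusp, it has one at $0$. So it is invariant under some map $\tau\mapsto x-t/\tau$. Positivity on the imaginary axis gives $e(x)=1$, so we may take $x=0$. As $f_1$ has rational coefficients, it is fixed by $\diag(1,d)$ for all $d\in\Zh^\times$. Conjugating by the involution shows that it is fixed by $\diag(d,1)$ too. Together with $u(\Zh)$ and $\cK(M)$, these matrices generate a group containing $\Gamma_0(M)$.
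\end{proof}

\begin{thm}\label{thm:ogg}
Let $H$ be a q-compatible group on $\fg$, of any level. The order of $H/(H\cap T)$ is bounded by an absolute constant, and each of its prime factors divides $|\bM|$.
\end{thm}

\begin{proof}
There are finitely many conjugacy classes of genus zero congruence groups in $SL_2(\bR)$ \cite{Th80}, and each has finitely many cusps. So the possible series $f_h$, over all $\fg$ and $H$, fall into finitely many classes under the operations $f(\tau)\mapsto\lambda f(\tau+s)$, with $|\lambda|=1$ and $s\in\bR$. In particular, there are finitely many possible sequences $(|c_h(1,n)|)_{n\geq1}$. Choose $n_2$ so that their first $n_2$ terms distinguish them.

The character $\chi$ of $H$ on $\bigoplus_{n\leq n_2}\operatorname{End}(W_n)$ takes values in a fixed finite set. We use Blichfeldt's argument. Let $a$ run over the values of $\chi$ other than $\chi(1)$. These form a Galois-stable set of algebraic integers, so $\prod_a(\chi-a)$ is a virtual character. Its inner product with the trivial character shows that $|H/\ker\chi|$ divides $\prod_a(\chi(1)-a)$, and is therefore bounded. An element $h\in\ker\chi$ has $|c_h(1,n)|=\dim W_n$ for $n\leq n_2$, hence for all $n$. So it acts by a scalar on each simple root space, and is determined by $f_h$. Thus $\ker\chi$ meets a bounded number of cosets of $T$. This proves the first claim.

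Now let $\ell\nmid|\bM|$. Then $\ell\geq37$, and $X_0(\ell)^+$ has a nonzero holomorphic differential $\omega$ \cite{O74}. For any squarefree multiple $M$ of $\ell$, the sum $\sum_{d|M/\ell}\omega(d\tau)$ is a nonzero holomorphic differential on the full Atkin-Lehner quotient $X_0(M)^+$. So this curve has positive genus too.

We claim that for $h\in H$, the stabilizer of $F_h$ in $SL_2(\bQ_\ell)$ is a $GL_2(\bQ_\ell)$-conjugate of $SL_2(\bZ_\ell)$. By Helling's theorem \cite{He66}, there is a $\gamma\in GL_2^+(\bQ)$ such that the invariance group $\Gamma$ of $F_h\circ\gamma$ lies in $\Gamma_0(M)^+$ for some squarefree $M$. By the previous paragraph, $\ell\nmid M$. A genus zero congruence group has covolume at most $128\pi/3$; see \cite{Z91} and \cite{Cu04}. Since $\Gamma_0(M)^+$ has covolume at least $\pi/3$, the index of $\Gamma$ is at most $128$. The group $SL_2(\bZ_\ell)$ fixes all functions of level $M$, so the stabilizer $P$ of $F_h\circ\gamma$ in $SL_2(\bZ_\ell)$ also has index at most $128$.

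By Dickson's classification, for $\ell\geq37$ a proper subgroup of $SL_2(\bF_\ell)$ of index at most $128$ fixes exactly one line. If the image of $P$ were proper, then $\Gamma$ would fix this line, because it normalizes $P$. Then $\Gamma$ would be conjugate to a subgroup of $\Gamma_0(\ell M)^+$, which has positive genus. So $P$ surjects onto $SL_2(\bF_\ell)$. For $\ell\geq5$, a closed subgroup with this property is all of $SL_2(\bZ_\ell)$ \cite[IV.3.4]{Se68}. The stabilizer in $SL_2(\bQ_\ell)$ is compact, and $SL_2(\bZ_\ell)$ is maximal compact, so the claim follows.

By the Iwasawa decomposition, we may take the conjugating element in the claim to be $u(x)\diag(\ell^a,1)$. Since the stabilizer meets $u(\bQ_\ell)$ in $u(\bZ_\ell)$, we have $a=0$. Thus some $u(\bQ_\ell)$-translate of $F_h$ has stabilizer exactly $SL_2(\bZ_\ell)$.

Let $h\in H$ have $\ell$-power order, and let $F$ and $F'$ be such translates of $F_1$ and $F_h$. They have the same reduction at a valuation above $\ell$. Let $g\in G$ fix $F$, so that $g_\ell$ normalizes $SL_2(\bZ_\ell)$. We show that $g$ fixes $F'$. After multiplying by an element of $SL_2(\bZ_\ell)$, we may assume that $g_\ell$ is upper triangular. Then $g$ fixes $\bar F=\bar F'$, so by Proposition \ref{prop:borel} some $u(x)g$ fixes $F'$. Hence $u(x)$ normalizes $SL_2(\bZ_\ell)$. This forces $x\in\bZ_\ell$, and $g$ fixes $F'$.

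It follows that $F'$ is a rational function of $F$. By symmetry it is a fractional linear one, and the $q$-expansions show that $F'/F$ is a root of unity. So $f_h(\tau)=\lambda f_1(\tau+s)$, with $\lambda$ a root of unity and $s\in\bQ$. The product of $h$ and $(\lambda,e(s))^{-1}\in T$ has finite order and trace $f_1$, so it is the identity. Thus every element of $H$ of $\ell$-power order lies in $T$.
\end{proof}

The action of $\bM$ on $\fm$ shows that all fifteen primes occur.

\begin{thebibliography}{DGVV}

\bibitem[B92]{B92} R. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. \textbf{109} (1992), 405--444.

\bibitem[CDT]{CDT} F. Calegari, V. Dimitrov, Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2109.09040.

\bibitem[GM1]{GM1} S. Carnahan, \emph{Generalized moonshine I: Genus-zero functions}, Algebra Number Theory \textbf{4} (2010), 649--679.

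\bibitem[GM2]{GM2} S. Carnahan, \emph{Generalized moonshine II: Borcherds products}, Duke Math. J. \textbf{161} (2012), 893--950.

\bibitem[GM4]{GM4} S. Carnahan, \emph{Generalized Moonshine IV: Monstrous Lie algebras}, arXiv:1208.6254.

\bibitem[C17]{C17} S. Carnahan, \emph{Fricke Lie algebras and the genus zero property in Moonshine}, J. Phys. A \textbf{50} (2017); arXiv:1701.07846.

\bibitem[C18]{C18} S. Carnahan, \emph{51 constructions of the Moonshine module}, arXiv:1707.02954.

\bibitem[CN79]{CN79} J. Conway, S. Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. \textbf{11} (1979), 308--339.

\bibitem[CS26]{CS26} E. Culf, A. Sebbar, \emph{Replication descent and $J$-finality of replicable functions}, arXiv:2609.08243.

\bibitem[Cu04]{Cu04} C. Cummins, \emph{Congruence subgroups of groups commensurable with $PSL(2,\bZ)$ of genus 0 and 1}, Experiment. Math. \textbf{13} (2004), 361--382.

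\bibitem[CG97]{CG97} C. Cummins, T. Gannon, \emph{Modular equations and the genus zero property of moonshine functions}, Invent. Math. \textbf{129} (1997), 413--443.

\bibitem[CN95]{CN95} C. Cummins, S. Norton, \emph{Rational Hauptmoduls are replicable}, Canad. J. Math. \textbf{47} (1995), 1201--1218.

\bibitem[DGVV]{DGVV} S. DeHority, X. Gonzalez, N. Vafa, R. Van Peski, \emph{Moonshine for all finite groups}, arXiv:1707.05249.

\bibitem[DR73]{DR73} P. Deligne, M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer (1973), 143--316.

\bibitem[DF11]{DF11} J. Duncan, I. Frenkel, \emph{Rademacher sums, moonshine and gravity}, Commun. Number Theory Phys. \textbf{5} (2011), 849--976.

\bibitem[DL79]{DL79} P. Duren, Y. Leung, \emph{Logarithmic coefficients of univalent functions}, J. Analyse Math. \textbf{36} (1979), 36--43.

\bibitem[HM15]{HM15} B. Heim, A. Murase, \emph{A characterization of holomorphic Borcherds lifts by symmetries}, Int. Math. Res. Not. (2015).

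\bibitem[He66]{He66} H. Helling, \emph{Bestimmung der Kommensurabilit\"atsklasse der Hilbertschen Modulgruppe}, Math. Z. \textbf{92} (1966), 269--280.

\bibitem[Hi09]{Hi09} H. Hida, \emph{Irreducibility of the Igusa tower}, Acta Math. Sin. (Engl. Ser.) \textbf{25} (2009), 1--20.

\bibitem[J98]{J98} E. Jurisich, \emph{Generalized Kac-Moody Lie algebras, free Lie algebras and the structure of the Monster Lie algebra}, J. Pure Appl. Algebra \textbf{126} (1998), 233--266.

\bibitem[JLW95]{JLW95} E. Jurisich, J. Lepowsky, R. Wilson, \emph{Realizations of the Monster Lie algebra}, Selecta Math. \textbf{1} (1995), 129--161.

\bibitem[KK]{KK} C. H. Kim, J. K. Koo, \emph{More on super-replication formulae}, arXiv:math/0411131.

\bibitem[KL81]{KL81} D. Kubert, S. Lang, \emph{Modular units}, Springer (1981).

\bibitem[Ne99]{Ne99} J. Neukirch, \emph{Algebraic number theory}, Springer (1999).

\bibitem[O74]{O74} A. Ogg, \emph{Automorphismes de courbes modulaires}, S\'em. Delange-Pisot-Poitou \textbf{16} (1974/75), exp.~7.

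\bibitem[Se68]{Se68} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin (1968).

\bibitem[Sh71]{Sh71} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press (1971).

\bibitem[Th80]{Th80} J. Thompson, \emph{A finiteness theorem for subgroups of $PSL(2,\bR)$ which are commensurable with $PSL(2,\bZ)$}, Proc. Sympos. Pure Math. \textbf{37} (1980), 533--555.

\bibitem[V96]{V96} J. F. Voloch, \emph{Transcendence of elliptic modular functions in characteristic $p$}, J. Number Theory \textbf{58} (1996), 55--59.

\bibitem[Y17]{Y17} D. Ye, \emph{Difference of a Hauptmodul for $\Gamma_0(N)$ and certain Gross-Zagier type CM value formulas}, arXiv:1708.08783.

\bibitem[Z91]{Z91} P. Zograf, \emph{A spectral proof of Rademacher's conjecture for congruence subgroups of the modular group}, J. Reine Angew. Math. \textbf{414} (1991), 113--116.

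\end{thebibliography}

\end{document}
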